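\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rks}{Remarks}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The metric dimension of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resolving set for a graph is a set of vertices such that every vertex is determined by its distances to them, and the metric dimension is the least size of such a set. We determine the metric dimension of the Kneser graph $K(n,k)$ exactly for all $k\geq 3$ and $n\geq Ck^4$, and show that the range of our formula is best possible up to the absolute constant $C$. In the same range we solve R\'enyi's search problem for exactly $d\geq3$ defectives and non-adaptive tests of size at most $k$. We also prove that the metric dimension is asymptotic to $n/2$ when $k\to\infty$ and $n\geq k^{2+\varepsilon}$, and that in diameter two it is $O(n)$ if and only if $k=O(\sqrt n)$.
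\end{abstract}

\maketitle

\section{Introduction}

A \emph{resolving set} for a connected graph $\Gamma$ is a set $\B$ of vertices such that each vertex of $\Gamma$ is determined by its distances to the members of $\B$. The least size $\beta(\Gamma)$ of a resolving set is the \emph{metric dimension} of $\Gamma$. Only the identity automorphism fixes a resolving set pointwise, and for this reason resolving sets play a part in Babai's bound~\cite{babai} on the orders of primitive groups; see~\cite{bc} for a survey.

We study the \emph{Kneser graph} $K(n,k)$, whose vertices are the $k$-subsets of $[n]:=\{1,\dots,n\}$, two being adjacent when they are disjoint. If $k\geq2$ and $n\geq 3k-1$ then $K(n,k)$ has diameter two, so the distance between distinct vertices records only whether they meet. This links the metric dimension to a search problem of R\'enyi. A family of subsets of $[n]$ is \emph{$d$-separating} if no two $d$-subsets of $[n]$ meet exactly the same members of the family. Let $\sigma(n,d,k)$ be the least size of a $d$-separating family of sets of size at most $k$. This is the number of non-adaptive group tests of size at most $k$ needed to find exactly $d$ defective items among $n$. Every $k$-separating family of $k$-sets is a resolving set for $K(n,k)$, although the converse may fail, since a member of a resolving set identifies itself.

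Bailey and Cameron~\cite[Corollary 3.33]{bc} calculated $\beta(K(n,2))$. In 2013, Bailey et al.~\cite[Section 5]{bailey} asked for the exact value of $\beta(K(n,k))$ when $k>2$, and conjectured that $\beta(K(n,k))=O(n)$ independently of $k$. Bonato, Huggan and Marbach~\cite{bhm} proved that for fixed even $k\geq4$ the metric dimension is $n/2+n/k+O_k(1)$, and that for even $k\geq6$ it equals $n/2+n/k$ for infinitely many $n$. For fixed odd $k$ they placed it between $n/2+n/k$ and $n/2+3n/(2k)+O_k(1)$. As Beke~\cite{beke} observes, the bounds on these error terms are doubly exponential in $k$. Beke gives a probabilistic upper bound for all $n>2k$, which is $O(n\log n)$ when $k=O(\sqrt n)$.

The search problem with $d=1$ was solved by Katona~\cite{katona}. For fixed $d$ and $k$ and large $n$, Benevides, Gerbner, Palmer and Vu~\cite{bgpv} found $\sigma(n,2,k)$, and bounded $\sigma(n,d,k)$ between $(\lfloor d/2\rfloor+1)n/k$ and $(\lceil d/2\rceil+1)n/k$, up to additive constants, for $k>d/2$. In the odd case, then, these results leave even the coefficient of $n$ open in both problems.

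Here we solve both problems exactly once $n$ is at least a constant multiple of $k^4$. Given $d$ and $k$, set $h:=\lceil d/2\rceil$ and
$$c(d,k):=\begin{cases}\dfrac{h+1}{k}&\text{if $d$ is even,}\\[2ex] \dfrac{h(h+1)}{hk+1}&\text{if $d$ is odd.}\end{cases}$$

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds for all $k\geq 3$ and $n\geq Ck^4$. If $3\leq d<n$ then $\sigma(n,d,k)=\min\{n-1,\lceil c(d,k)n\rceil\}$. Moreover,
$$\beta(K(n,k))=\lceil c(k,k)n\rceil=\begin{cases}\left\lceil\dfrac{k+2}{2k}\,n\right\rceil&\text{if $k$ is even,}\\[2ex] \left\lceil\dfrac{(k+1)(k+3)}{2(k^2+k+2)}\,n\right\rceil&\text{if $k$ is odd.}\end{cases}$$
\end{thm}

\begin{rks}
The inequality $\beta(K(n,k))\geq c(k,k)n$ holds for all $n\geq 3k-1$. Our plan is to bound a family by summing the sizes of the neighbourhoods of its points, and then to realise the extremal degree sequence. For $d=1$ this method is used by Katona~\cite{katona} and, in the language of bases for symmetric groups, by del Valle and Roney-Dougal~\cite{dvrd}.
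\end{rks}

The exponent four in Theorem~\ref{main} cannot be lowered.

\begin{thm}\label{sharp}
There is an absolute constant $C'>0$ such that if $k\geq3$ and $3k-1\leq n\leq C'k^4$, then $\beta(K(n,k))>\lceil c(k,k)n\rceil$.
\end{thm}

Nevertheless, the formula remains asymptotically correct for much smaller $n$.

\begin{thm}\label{half}
Let $\varepsilon>0$. If $k$ is sufficiently large in terms of $\varepsilon$, and $n\geq k^{2+\varepsilon}$, then $n/2<\beta(K(n,k))\leq(1/2+\varepsilon)n$.
\end{thm}

Our last theorem applies throughout the range of diameter two. Write $\lambda:=k^2/n$, and let $p:=\binom{n-k}{k}/\binom nk$ be the probability that two random $k$-sets are disjoint. We shall see that $e^{-3\lambda}\leq p\leq e^{-\lambda}$ in this range.

\begin{thm}\label{order}
There is an absolute constant $C''$ such that for all $k\geq3$ and $n\geq 3k-1$,
$$\frac{1}{248(1+\lambda)}\cdot\frac np\leq\beta(K(n,k))\leq C''(1+\lambda)^6\cdot\frac np.$$
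\end{thm}

Hence the exponent two in Theorem~\ref{half} is also best possible, and we can say exactly when the bound conjectured in~\cite{bailey} holds in diameter two.

\begin{cor}
Along any sequence of pairs $(n,k)$ with $k\geq 3$ and $n\geq3k-1$, we have $\beta(K(n,k))=O(n)$ if and only if $k=O(\sqrt n)$.
\end{cor}

In Section~\ref{mach} we give necessary conditions and sufficient conditions for a family to be separating, in terms of its incidence graph. In Section~\ref{exact} we construct optimal incidence graphs, and prove Theorems~\ref{main} and~\ref{sharp}. Theorems~\ref{half} and~\ref{order} are proved in Section~\ref{small}.

\section{Separating families and incidence graphs}\label{mach}

Throughout, $d,k\geq3$ and $h=\lceil d/2\rceil$, and when discussing $K(n,k)$ we take $d=k$. Let $\B$ be a family of subsets of $[n]$. We call the elements of $[n]$ \emph{points} and the members of $\B$ \emph{blocks}. The \emph{incidence graph} of $\B$ joins each point $u$ to the blocks which contain it, and $\deg u$ is the number of these blocks. Two distinct points are \emph{collinear} if they lie in a common block. A point is \emph{light} if it has degree $h$, and \emph{heavy} if it has larger degree.

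For distinct points $u$ and $v$, let $D(u,v)$ be the set of blocks containing exactly one of them. A \emph{transversal} of $D(u,v)$ is a subset of $[n]\setminus\{u,v\}$ which meets every block in $D(u,v)$. Let $\tau(u,v)$ be the least size of a transversal, or $\infty$ if there is none. If all blocks have size at least two then $\tau(u,v)\leq|D(u,v)|$.

For $T\subseteq[n]\setminus\{u,v\}$, the sets $T\cup\{u\}$ and $T\cup\{v\}$ meet the same blocks if and only if $T$ is a transversal. In particular, if $\B$ is a resolving set for $K(n,k)$ with $n\geq 3k-1$, then
\begin{equation}\label{self}
T\cup\{u\}\in D(u,v)\quad\text{or}\quad T\cup\{v\}\in D(u,v)
\end{equation}
for every transversal $T$ of size $k-1$.

\begin{lemma}\label{trans}
Let $u$ and $v$ be distinct points.
\begin{itemize}
\item[(i)] If $\B$ is $d$-separating and $n>d$, then $\tau(u,v)\geq d$.
\item[(ii)] If $\B$ is a resolving set for $K(n,k)$, where $n\geq3k-1$, and $|D(u,v)|\leq 2k-4$, then $\tau(u,v)\geq k$.
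\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because a smaller transversal could be enlarged to one of size $d-1$.

For (ii), write $D=D(u,v)$. A transversal of size $k-2$ extends in $n-k>|D|$ ways to one of size $k-1$, and by \eqref{self} each extension gives a different member of $D$. Thus $\tau(u,v)\geq k-1$.

Suppose that equality holds, and let $T$ be a transversal of size $k-1$. Each $t\in T$ is the only point of $T$ in some block of $D$. Since $|D|<2(k-1)$, for some $t$ there is just one such block, $Y$ say. For each of the $k-1$ points $y\in Y\setminus\{u,v\}$, the set $(T\setminus\{t\})\cup\{y\}$ is a transversal of size $k-1$. By \eqref{self}, at least $k-1$ blocks of $D$ contain the non-empty set $T\setminus\{t\}$. Hence $\tau(u,v)\leq 1+|D|-(k-1)\leq k-2$, a contradiction.
\end{proof}

We call $\B$ an \emph{$(n,d,k)$-family} if each block has size between $2$ and $k$, and $|D(u,v)|\geq d$ for all distinct points $u$ and $v$. Since $k-1\leq2k-4$, Lemma~\ref{trans} shows that for $n\geq 3k-1$ each resolving set for $K(n,k)$ is an $(n,k,k)$-family. Distinct points of an $(n,d,k)$-family satisfy
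\begin{equation}\label{degsum}
\deg u+\deg v\geq\begin{cases}d+2&\text{if $u$ and $v$ are collinear,}\\ d&\text{otherwise.}\end{cases}
\end{equation}
For Kneser graphs these inequalities are due to Bonato, Huggan and Marbach~\cite{bhm}, and the next result refines their count.

\begin{prop}\label{count}
Let $\B$ be an $(n,d,k)$-family with $m$ blocks and no point of degree zero. Suppose that $a$ points are light and that $b$ points have degree at least $h+2$. Then
\begin{itemize}
\item[(i)] at most one point has degree less than $h$, and $ah\leq m$;
\item[(ii)] $km\geq(h+1)n-a+\max\{b-2,0\}$; and
\item[(iii)] $m\geq c(d,k)n$.
\end{itemize}
\end{prop}

\begin{proof}
Since $d\geq2h-1$, it follows from \eqref{degsum} that no two points have degree less than $h$, and that no block contains two light points. This proves (i).

For (ii), put $e(u):=\deg u-h-1$. Counting incident pairs gives
$$E:=km-(h+1)n=\sum_{u\in[n]}e(u)+\sum_{X\in\B}(k-|X|).$$
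If all degrees are at least $h$ then $E\geq b-a$. Otherwise there is a unique point $z$ with $e(z)=-j\leq-2$, and each point $y$ collinear with $z$ has $e(y)\geq j-1\geq 1$ by \eqref{degsum}. If there are two or more such points, then $b\geq2$ and
$$E\geq-a-j+2(j-1)+(b-2)\geq b-2-a.$$
If $y$ is the only one, then $b\geq1$ and $\{y,z\}$ is a block, so
$$E\geq-a-j+(j-1)+(b-1)+(k-2)\geq b-1-a.$$

If $d$ is odd then (i) and (ii) give $km\geq(h+1)n-m/h$, which is (iii). If $d$ is even and $a=0$ then (iii) follows from (ii). Finally, let $d$ be even and $a>0$. By \eqref{degsum}, all degrees are at least $h$, and each point collinear with a light point has degree at least $h+2$. Therefore each block $X$ satisfies
$$\sum_{u\in X}\frac1{\deg u}\leq\max\left\{\frac{k}{h+1},\ \frac1h+\frac{k-1}{h+2}\right\}=\frac k{h+1},$$
where the equality holds because $h+2\leq h(k-1)$. Summing over $X$ gives $n\leq km/(h+1)$.
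\end{proof}

We turn to sufficient conditions. The constructions in~\cite{bgpv,bhm} use incidence graphs of girth at least ten in which all points have degree $h+1$. To attain the bound of Proposition~\ref{count} we must allow light points, and to reach $n$ of order $k^4$ we shall also allow cycles of length eight. Call $\B$ \emph{$d$-admissible} if its incidence graph has the following properties.
\begin{itemize}
\item[(A1)] Every point is light or heavy, and no block contains two light points. If $d$ is even then no point is light.
\item[(A2)] There is no cycle of length less than eight.
\item[(A3)] Any two points are joined by at most two paths of length four, and by at most one if both are light or if $d\leq6$.
\end{itemize}

\begin{prop}\label{suff}
Every $d$-admissible family is $d$-separating.
\end{prop}

\begin{proof}
We first show that $\tau(u,v)\geq d$ for all distinct points $u$ and $v$. By (A1), $\deg u+\deg v\geq d+2$ unless both points are light, in which case the sum is $d+1$ and they are not collinear. By (A2), any other point lies in at most two blocks of $D(u,v)$, and if it lies in two then it is the midpoint of a path of length four from $u$ to $v$. If $u$ and $v$ are not collinear, the claim now follows from (A3). If they are collinear then (A2) excludes such paths, and so
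\begin{itemize}
\item[($*$)] $D(u,v)$ consists of at least $d$ blocks, which are pairwise disjoint outside $\{u,v\}$, and each point of these blocks other than $u$ and $v$ is collinear with exactly one of $u$ and $v$.
\end{itemize}
This proves the claim.

Suppose that distinct $d$-sets $U$ and $W$ meet the same blocks. By the claim, $|W\setminus U|\geq2$. In each block $X$ which meets $U$, choose a point $\rho(X)\in X\cap U$. For $u\in W\setminus U$ put $R(u):=\{\rho(X):u\in X\in\B\}$, so that $|R(u)|=\deg u$ by (A2). For distinct $u,u'\in W\setminus U$, the set $R(u)\cup R(u')\subseteq U$ is a transversal of $D(u,u')$, whence
\begin{equation}\label{cover}
R(u)\cup R(u')=U.
\end{equation}
In particular, some $u\in W\setminus U$ is collinear with some $v\in U\setminus W$. Note also that $|R(u)\cap R(u')|$ is at most one if $u$ and $u'$ are collinear, and is otherwise at most the number of paths of length four between them.

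If $d\leq6$, then \eqref{cover} and (A3) give $\deg u+\deg u'\leq d+1$ for all distinct $u,u'\in W\setminus U$. So all points of $W\setminus U$ are light, and by symmetry so are all points of $U\setminus W$. Then two light points are collinear, contrary to (A1).

Now let $d\geq7$. This time $\deg u+\deg u'\leq d+2$. By \eqref{cover} the sets $U\setminus R(u)$ are pairwise disjoint, and three of them would have total size at least $3d-3(d+2)/2>d$. Hence $|W\setminus U|=2$.

Let $u\in W\setminus U$ and $v\in U\setminus W$ be any collinear pair, and put $Z:=(U\cup W)\setminus\{u,v\}$, a set of size $d$. Each block of $D(u,v)$ meets both $U$ and $W$. It therefore contains a point of $Z$, which can be taken in $U$ if the block contains $u$. By ($*$), each of these blocks contains exactly one point of $Z$, and together they cover $Z$. Thus every point of $Z$ is collinear with exactly one of $u$ and $v$, and those collinear with $u$ form a set $P\subseteq U\setminus\{v\}$ of size $\deg u-1\geq3$.

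It follows that the other point $u'$ of $W\setminus U$ is collinear with $v$ and not with $u$. Apply the previous paragraph to the pair $u',v$. No point of $P$ is collinear with $v$, so every point of $P$ is collinear with $u'$. This gives three paths of length four from $u$ to $u'$, contrary to (A3).
\end{proof}

\section{Exact values of $\sigma(n,d,k)$ and $\beta(K(n,k))$}\label{exact}

In this section we construct admissible families which attain the bound of Proposition~\ref{count}, and deduce Theorem~\ref{main}. After an example, we prove Theorem~\ref{sharp}.

For $d\geq7$ our incidence graphs are subgraphs of a graph of Wenger~\cite{wenger}. Let $q$ be a prime, and put $\gamma(t):=(1,t,t^2,t^3)$ for $t\in\F_q$. A \emph{line of direction $t$} is a coset of $\langle\gamma(t)\rangle$ in $\F_q^4$. Let $W_q$ be the incidence graph of the $q^4$ points of $\F_q^4$ and these $q^4$ lines; it is $q$-regular. For a set $A$ of points and a set $B$ of lines, let $e(A,B)$ be the number of edges between them. The following facts are known (see~\cite{cll} for the full spectrum of $W_q$), and we include the short proof.

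\begin{lemma}\label{wenger}
The graph $W_q$ has the following properties.
\begin{itemize}
\item[(i)] There is no cycle of length less than eight. If two distinct paths of length four join points $u$ and $v$, then their midpoints are distinct and have sum $u+v$. In particular there are at most two such paths.
\item[(ii)] For all $A$ and $B$ we have $\big|e(A,B)-|A||B|/q^3\big|\leq\sqrt{3q|A||B|}$.
\end{itemize}
\end{lemma}

\begin{proof}
A cycle of length $2j\leq8$ gives a relation $\sum_{i=1}^js_i\gamma(t_i)=0$, in which each $s_i$ is non-zero and cyclically consecutive directions $t_i$ differ. Any four or fewer distinct vectors $\gamma(t)$ are linearly independent, so each direction which occurs does so at least twice. Hence $j=4$, $t_3=t_1$, $t_4=t_2$, $s_3=-s_1$ and $s_4=-s_2$. The cycle is therefore a parallelogram, and (i) follows.

Let $N$ be the point--line incidence matrix. The additive character of $\F_q^4$ indexed by $\xi$ is an eigenvector of $NN^{\mathsf T}$ with eigenvalue $q\,|\{t:\xi\cdot\gamma(t)=0\}|$, which is at most $3q$ for $\xi\neq0$. So (ii) is the expander mixing lemma.
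\end{proof}

We shall also use a standard consequence of the max-flow min-cut theorem. Consider a bipartite graph with parts $P$ and $\cL$, and a non-negative integer function $f$ on its vertices with $f(P)=f(\cL)$, where $f(A):=\sum_{x\in A}f(x)$. There is a spanning subgraph in which each vertex $x$ has degree $f(x)$ if and only if
\begin{equation}\label{flow}
e(A,B)\geq f(A)-f(\cL\setminus B)\quad\text{for all $A\subseteq P$ and $B\subseteq\cL$.}
\end{equation}

\begin{prop}\label{exist}
There is an absolute constant $C$ such that if $c(d,k)<1$ and $n\geq Ck^4$, then there is a $d$-admissible family of $\lceil c(d,k)n\rceil$ subsets of $[n]$, each of size $k$.
\end{prop}

\begin{proof}
Put $c:=c(d,k)$, $m:=\lceil cn\rceil\leq n$ and $\theta:=h/k$, and note that $\theta\leq c<1$. We begin by prescribing the degrees of the points. If $d$ is even, we give degree $h+2$ to $km-(h+1)n<k$ points and degree $h+1$ to the rest, and put $a:=0$. If $d$ is odd, we give degree $h$ to $a:=(h+1)n-km$ points and degree $h+1$ to the rest. In this case $(k+1/h)c=h+1$, so
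\begin{equation}\label{asize}
0<\theta n-hk\leq ah\leq m.
\end{equation}
In both cases the degrees sum to $km$, and at least $n/2$ points are heavy. It suffices to find a bipartite graph satisfying (A1)--(A3) which has these point degrees and $m$ blocks of degree $k$. By (A2), its blocks are then distinct $k$-sets.

\smallskip
\emph{Case 1: $d\leq6$.} We use edge switching, in the manner of Erd\H os and Sachs~\cite{es}. Since $ah\leq m$, there is a bipartite multigraph with the required degrees in which each block has at most one edge to a light point. Suppose that its shortest cycle has length $g\leq8$, where a double edge is a cycle of length two. This cycle contains an edge $uX$ with $u$ heavy.

Points have degree at most five, so there are $O(k^3)$ blocks within distance seven of $u$, and $O(k^4)$ points within distance seven of $X$. These vertices lie on $O(k^4)$ edges. So for large $C$ there is an edge $vY$, with $v$ heavy, such that the distances from $u$ to $Y$ and from $X$ to $v$ both exceed seven. Replace $uX$ and $vY$ by $uY$ and $vX$. This preserves all degrees and all edges at light points.

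A cycle which uses just one new edge has length greater than eight. If a cycle of length at most eight uses both, then the rest of it consists of a path from $u$ to $X$ and a path from $v$ to $Y$. Each of these formed a cycle with a deleted edge, so the new cycle has length at least $2g$. We have therefore reduced the number of cycles of length $g$ without creating shorter ones. Repeating, we reach a graph with no cycle of length at most eight, and this satisfies (A1)--(A3).

\smallskip
\emph{Case 2: $d\geq7$.} By Bertrand's postulate there is a prime $q$ with $8n\leq q^4\leq128n$. By our choice of $C$, we may assume that $q/k=\theta q/h$ exceeds any given constant. For $0\leq i<q$, let \emph{layer $i$} be the set of points of $\F_q^4$ with first coordinate $i$. Each line meets each layer exactly once.

Choose the $a$ light points by filling layers $0,1,\dots$ in turn, so that only layers $i<q/4$ are used. Choose the set $P$ of heavy points by filling, in turn, layers $i$ with $q/4<i<q/2$. There is room, since $n/q^3\leq q/8$. Join each light point in layer $i$ to the lines through it with directions $ih,\dots,ih+h-1$. As $h\lceil a/q^3\rceil\leq m/q^3+h\leq q$, different layers use different directions, and so these $ah$ lines are distinct. Extend them to a set $\cL$ of $m$ lines containing as many complete parallel classes as possible.

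For $u\in P$ let $f(u)$ be the prescribed degree. For $X\in\cL$ let $f(X)$ be $k-1$ if $X$ has been joined to a light point, and $k$ otherwise. Then $f(P)=f(\cL)$. Suppose that the subgraph of $W_q$ induced on $P\cup\cL$ has a spanning subgraph with degrees $f$. Adding the edges at light points gives a subgraph of $W_q$ with the required degrees which satisfies (A1). In this subgraph, a path of length four between light points has a heavy midpoint. The first coordinate of a sum of two light points lies in $[0,q/2)$, whilst that of a sum of two heavy points lies in $(q/2,q)$. Hence (A2) and (A3) follow from Lemma~\ref{wenger}(i).

It remains to check \eqref{flow}. Put $\delta:=1/300$. The set $P$ contains at least $q/256-1\geq\delta q$ complete layers. Using \eqref{asize} if $d$ is odd, and $m\geq\theta n$ if $d$ is even, we see that $\cL$ contains at least $\theta q/128-2h\geq\delta\theta q$ complete parallel classes. Thus each line of $\cL$ contains at least $\delta q$ points of $P$, and each point of $P$ is on at least $\delta\theta q$ lines of $\cL$.

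Let $A\subseteq P$ and $B\subseteq\cL$, and put
$$F:=f(A)-f(\cL\setminus B)=f(B)-f(P\setminus A).$$
We may assume that $F>0$. Since $f$ takes values in $[h,2h]$ on $P$ and in $[k/2,k]$ on $\cL$, we have
$$|\cL\setminus B|\leq4\theta|A|,\qquad|P\setminus A|\leq|B|/\theta,\qquad F\leq\min\{2h|A|,k|B|\}.$$
If $|A|\leq\delta q^4/8$, then Lemma~\ref{wenger}(ii), applied to $A$ and $\cL\setminus B$, gives
$$e(A,B)\geq|A|\left(\delta\theta q-\frac{4\theta|A|}{q^3}-\sqrt{12\theta q}\right)\geq|A|\left(\frac{\delta\theta q}2-\sqrt{12\theta q}\right)\geq2h|A|.$$
If $|B|\leq\delta\theta q^4/2$, then the same lemma, applied to $P\setminus A$ and $B$, gives
$$e(A,B)\geq|B|\left(\delta q-\frac{|B|}{\theta q^3}-\sqrt{3q/\theta}\right)\geq|B|\left(\frac{\delta q}2-\sqrt{3qk}\right)\geq k|B|.$$
Otherwise $|A||B|\geq\delta^2\theta q^8/16\geq12q^7$, so $e(A,B)\geq|A||B|/(2q^3)\geq\delta q|B|/16\geq k|B|$. In each case $e(A,B)\geq F$, as required.
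\end{proof}

We can now prove the main theorem, starting with the Kneser graphs.

\begin{proof}[Proof of Theorem~\ref{main} for $\beta(K(n,k))$]
Put $c:=c(k,k)$, so that $1/2<c\leq6/7$. The upper bound follows from Propositions~\ref{suff} and~\ref{exist}. For the lower bound we assume only that $n\geq3k-1$. A resolving set is an $(n,k,k)$-family; let $m$ be its size. If some point has degree zero, then all others have degree at least $k$ by \eqref{degsum}, so $m\geq n-1\geq cn$. Otherwise $m\geq cn$ by Proposition~\ref{count}.
\end{proof}

In the search problem we must also allow for blocks of size one.

\begin{proof}[Proof of Theorem~\ref{main} for $\sigma(n,d,k)$]
Put $c:=c(d,k)$. Any $n-1$ singletons form a $d$-separating family, so the upper bound follows from Propositions~\ref{suff} and~\ref{exist}.

Conversely, take a $d$-separating family of $m$ non-empty sets of size at most $k$. As long as more than $d+1$ points remain and there is a block $\{x\}$, delete $x$ from the point set and from all blocks, and discard empty and repeated blocks. The family stays $d$-separating. If the process stops after $s$ steps, then we have $n':=n-s$ points and $m'\leq m-s$ blocks.

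Suppose that $n'=d+1$. A block then misses at most one of the $d+1$ subsets of size $d$, so $m'\geq d$ and $m\geq n-1$. Otherwise we have an $(n',d,k)$-family, by Lemma~\ref{trans}(i). If no point has degree zero then Proposition~\ref{count} gives $m\geq s+cn'\geq\min\{1,c\}n$. If some point has degree zero then $km'\geq d(n'-1)$ by \eqref{degsum}, so $m\geq\min\{1,d/k\}(n-1)$. This suffices when $d\geq k$. Finally, $d\geq h+2$ for even $d$ and $d\geq h+1$ for odd $d$, and it follows that $d/k-c\geq1/k^2$. So if $d<k$ then $d(n-1)/k\geq cn+n/k^2-1\geq cn$.
\end{proof}

\begin{ex}
For large $n$, the graphs $K(n,3)$, $K(n,4)$ and $K(n,5)$ have metric dimension $\lceil6n/7\rceil$, $\lceil3n/4\rceil$ and $\lceil3n/4\rceil$, respectively. When $n=7t$, our resolving set for $K(n,3)$ consists of $6t$ triples. There are $3t$ points of degree two and $4t$ points of degree three, and each triple contains one point of the first kind and two of the second.
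\end{ex}

To prove Theorem~\ref{sharp}, we show that any resolving set of the size given by our formula must come close to satisfying (A2) and (A3).

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $c:=c(k,k)$, let $n\geq3k-1$, and let $\B$ be a resolving set of size $m<cn+1$. We must show that $n=\Omega(k^4)$, and so may assume that $k$ is large. Then $m<n-1$, so no point has degree zero. Let $a$ and $b$ be as in Proposition~\ref{count}. Since $km<(h+1)n+k$, that proposition gives $a\leq n/h$ and $b<a+k+2$. Hence the set $G$ of points of degree $h$ or $h+1$ has size at least $n-b-1\geq n/2$.

For distinct $u,v\in G$ we have $|D(u,v)|\leq k+3\leq2k-4$, so $\tau(u,v)\geq k$ by Lemma~\ref{trans}(ii). In particular, $u$ and $v$ lie in at most one common block. Thus the subgraph $\Gamma$ of the incidence graph induced on $G\cup\B$ has no cycle of length four. It has at most $2n$ vertices and at least $nk/4$ edges, so it has a subgraph of minimum degree at least $k/8$. Hence some point $u_0$ is the start of at least $(k/8-1)^4$ paths of length four in $\Gamma$.

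In a path $u,X,t,Y,v$ of $\Gamma$, the blocks $X$ and $Y$ lie in $D(u,v)$, and they determine $t$. Let $H(u,v)$ be the bipartite graph on $D(u,v)$ with an edge $XY$ for each such path. A matching of size $\nu$ in $H(u,v)$ yields a transversal of size at most $|D(u,v)|-\nu$, so
\begin{equation}\label{match}
\nu\leq|D(u,v)|-k\leq3.
\end{equation}
By K\H onig's theorem, $H(u,v)$ has at most $3(h+1)$ edges. Counting the paths from $u_0$ now gives $n=\Omega(k^3)$.

By \eqref{match}, collinear points of $G$ with degree sum at most $k+2$ are not joined by a path of length four in $\Gamma$. So $\Gamma$ has no cycle of length six if $k$ is even, and none through a light point if $k$ is odd. On the other hand, two edges of $H(u,v)$ with a common end give a cycle of length six through $u$ or $v$. If $k$ is even, it follows that every $H(u,v)$ is a matching, and so has at most three edges. Counting the paths from $u_0$ again gives $n=\Omega(k^4)$.

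Now let $k$ be odd. If $u$ and $v$ are light, then $H(u,v)$ is a matching and $|D(u,v)|\leq k+1$, so $H(u,v)$ has at most one edge. Therefore $\Gamma$ has at most $\binom a2=O(n^2/k^2)$ paths of length four with light ends. Proposition~\ref{count}(ii) gives $a\geq(h+1)n-km$, and $(h+1)n>(k+1/h)(m-1)$. So the number $m-ah$ of blocks without a light point is at most $hk$.

Let $G'$ be the set of points of degree $h+1$, so that $|G'|\geq n/3$. For $t\in G'$, let $\ell(t)$ be the number of blocks through $t$ which contain a light point. As $n=\Omega(k^3)$,
$$\sum_{t\in G'}\ell(t)\geq(h+1)|G'|-hk^2\geq h|G'|/2.$$
By convexity, the number of paths of length four with light ends is at least $\sum_{t\in G'}\binom{\ell(t)}2=\Omega(nk^2)$. Comparing the two estimates gives $n=\Omega(k^4)$.
\end{proof}

\section{Metric dimension of $K(n,k)$ for smaller $n$}\label{small}

For smaller $n$ we no longer try to avoid short cycles. Both constructions in this section start from lines in an affine plane, as in the work of Kautz and Singleton~\cite{ks}. In the first we cut the lines into pieces using symmetric matrices, a device borrowed from Blom's key distribution scheme~\cite{blom}.

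\begin{proof}[Proof of Theorem~\ref{half}]
We have already seen that $\beta(K(n,k))\geq c(k,k)n>n/2$. For the upper bound, put $\eta:=1/2-1/(2+\varepsilon)$, so that $k\leq n^{1/2-\eta}$. Fix a positive integer $r$ with $6/(r+1)\leq\eta/2$, put $\Delta:=r(r+1)/2$, and fix an integer $L>2\Delta$ with $L/(L-2\Delta)\leq1+\varepsilon$. In this proof, implied constants may depend on $\varepsilon$. Choose primes $q$ and $Q$ with
$$n^{3/\Delta}\leq q\leq2n^{3/\Delta}\quad\text{and}\quad\sqrt n\leq Q\leq2\sqrt n.$$
Let $V$ be the space of symmetric $r\times r$ matrices over $\F_q$. Then $|V|=q^\Delta\geq n^3$, whilst $q^r=O(n^{\eta/2})$.

We first choose $z_1,\dots,z_L\in\F_q^r$ so that, for any $\Delta$ disjoint $2$-subsets $\{i,j\}$ of $[L]$, the functionals $M\mapsto z_i^{\mathsf T}Mz_j$ on $V$ are linearly independent. For each choice of subsets, this asks that a determinant of degree $2\Delta$ in the coordinates of the $z_i$ should not vanish. The determinant is a non-zero polynomial, since suitable pairs of standard basis vectors give the $\Delta$ coordinate functionals of $V$. The product of these polynomials has degree at most $2\Delta L^{2\Delta}<q$, so suitable $z_i$ exist. They are necessarily non-zero.

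Identify $[n]$ with a subset of $\F_Q^2$ consisting of $\lfloor n/Q\rfloor$ vertical lines and part of another. Put $g:=\lceil(k+1)/(2L-4\Delta)\rceil$. Since $Lg=O(k)=o(Q)$, we may choose $Lg$ distinct slopes in $\F_Q$ and divide them into $L$ \emph{types}, with $g$ slopes of each type. Assign independent uniformly random matrices $M_u\in V$ to the points $u\in[n]$. For each line $\ell$ whose slope has type $i$, and each $y\in\F_q^r$, we call
$$\{u\in\ell\cap[n]:M_uz_i=y\}$$
a \emph{cell of type $i$}. There are $LgQq^r=O(n^{1-\eta/2})$ cells, and each point lies in $g$ cells of each type. The map $M\mapsto Mz_i$ is onto $\F_q^r$, so the size of each cell is binomially distributed with mean at least $\lfloor n/Q\rfloor q^{-r}=\Omega(n^{1/2-\eta/2})$. By Chernoff's inequality and the union bound, we may fix the $M_u$ so that they are all distinct and every cell has at least $k$ points.

Let $u$ and $v$ be distinct points, and put $M:=M_u-M_v\neq0$. By the choice of the $z_i$, a maximal collection of disjoint $2$-subsets $\{i,j\}$ with $z_i^{\mathsf T}Mz_j=0$ has fewer than $\Delta$ members. Let $I$ be the set of indices which it does not cover. Then $|I|\geq L-2\Delta+2$, and $z_i^{\mathsf T}Mz_j\neq0$ for all distinct $i,j\in I$. In particular $Mz_i\neq0$ for $i\in I$.

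Suppose that $i,j\in I$, and that a cell of type $i$ through $u$ shares a point $t$ with a cell of type $j$ through $v$. Then $M_tz_i=M_uz_i$ and $M_tz_j=M_vz_j$. If $i=j$ this gives $Mz_i=0$. If $i\neq j$, then the symmetry of the matrices gives
$$z_i^{\mathsf T}M_uz_j=z_i^{\mathsf T}M_tz_j=z_i^{\mathsf T}M_vz_j.$$
Both are impossible. Moreover, two cells through the same point lie on different lines, and so have no other common point. Hence there are $2|I|g\geq k+1$ cells which each contain exactly one of $u$ and $v$, and which are pairwise disjoint outside $\{u,v\}$. Thus $\tau(u,v)\geq k+1$ for the family of cells.

Suppose that distinct $k$-sets $U$ and $W$ meet the same cells. If $W\setminus U$ contains two points $u$ and $v$, then $U$ is a transversal of $D(u,v)$. Otherwise $U\cap W$ is a transversal of $D(u,v)$, where $\{u,v\}$ is the symmetric difference of $U$ and $W$. Neither can happen, so the cells form a $k$-separating family. Finally, replace each cell $X$ by $\lceil|X|/k\rceil$ subsets of size $k$ with union $X$. The resulting family is still $k$-separating, and its size is at most
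$$\frac{nLg}{k}+O(n^{1-\eta/2})\leq\left(\frac{1+\varepsilon}2+o(1)\right)n$$
as $k\to\infty$.
\end{proof}

For the rest of the paper, let $n\geq3k-1$. We have
\begin{equation}\label{prod}
p=\prod_{i=0}^{k-1}\frac{n-k-i}{n-i},
\end{equation}
and each factor lies between $e^{-3k/n}$ and $e^{-k/n}$, since $n-2k+1\geq n/3$. Thus $e^{-3\lambda}\leq p\leq e^{-\lambda}$, as promised.

\begin{proof}[Proof of the lower bound in Theorem~\ref{order}]
Take a resolving set of size $m$, and let $u$ and $v$ be two points with the smallest degree sum. Then $D:=D(u,v)$ has size at most $2km/n$. Put $j:=\lceil k/(2+2\lambda)\rceil$ and $t:=k-j\geq j-1$, and let $T_0$ be a uniformly random $t$-subset of $[n]\setminus\{u,v\}$. A given block of $D$ is disjoint from $T_0$ with probability
$$p':=\frac{\binom{n-k-1}{t}}{\binom{n-2}{t}}=\frac{n-1}{n-1-t}\prod_{i=1}^t\frac{n-k-i}{n-i}\leq\frac32e^{3jk/n}p\leq31p,$$
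by \eqref{prod} and the inequality $jk/n\leq1$. Since $n-k-1\geq2(k-1)$, the block contains $T_0$ with probability at most $2^{-t}p'\leq p'/j$.

Suppose that $|D|p'<j/2$. By Markov's inequality and the union bound, some $T_0$ misses at most $j-1$ blocks of $D$ and is contained in none. We may extend this $T_0$ to a transversal of size $k-1$, which contradicts \eqref{self}. Therefore $2km/n\geq|D|\geq j/(62p)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{order}]
Let $\mu(n,k)$ be the least size of a family of $k$-subsets of $[n]$ with the following property: for each point $u$ and each set $W$ of at most $k$ other points, some member contains $u$ and is disjoint from $W$. Such a family is $k$-separating, so it suffices to show that $\mu(n,k)=O((1+\lambda)^6n/p)$.

A random $k$-set serves a given pair $(u,W)$ with probability at least $\binom{n-k-1}{k-1}/\binom nk\geq pk/n$, and we need only consider the fewer than $n^{k+1}$ pairs with $|W|=k$. Random choice, as in~\cite{beke}, therefore gives $\mu(n,k)=O(np^{-1}\log n)$. This is enough if $n$ is bounded or $\lambda>\log n$. If $\lambda<1$, then covering $[n]$ by sets of size $k^2$ shows that $\mu(n,k)\leq\lceil n/k^2\rceil\mu(k^2,k)$, so the result follows from the case $\lambda=1$. We may thus assume that $n$ is large and $1\leq\lambda\leq\log n$.

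Choose a prime $Q$ with $20\lambda k\leq Q\leq40\lambda k$, and put
$$r:=\lfloor n/Q\rfloor,\qquad s:=\lceil k/r\rceil,\qquad S:=\lceil2\lambda\rceil s,\qquad j:=\frac{kS}{Q-1-k}.$$
Then $\lambda\leq r\leq k$, and $r$ is large. As $20\lambda^2\leq kQ/n\leq40\lambda^2$, we have $s=(1+O(1/\lambda))kQ/n$ and $s\leq2kQ/n$. Consequently $S=O(\lambda^3)$ and $(r+1)(S+1)\leq14\lambda k\leq Q$.

Next, $j/(S-s)=(1+O(1/\lambda))k/Q$, and this quantity is at most $1/(9\lambda)$. So a random $s$-subset of $[S]$ avoids a given set of size at most $j$ with probability at least
$$\left(1-\frac j{S-s}\right)^s=\exp\left(-\big(1+O(1/\lambda)\big)\frac{sk}Q\right)=\Omega(e^{-\lambda}).$$
By the union bound, there is a family $\mathcal F$ of $O(Se^\lambda)$ subsets of $[S]$, each of size $s$, such that every subset of $[S]$ of size at most $j$ is disjoint from some member of $\mathcal F$.

Identify $[n]$ with the subset of $\F_Q^2$ consisting of the rows $\F_Q\times\{i(S+1)\}$ for $0\leq i<r$, together with part of the row with $i=r$. For non-zero $\alpha\in\F_Q$, define $\phi_\alpha(x,y):=\alpha x+y$. This function takes each value $r$ or $r+1$ times on $[n]$. For $z\in\F_Q$ and $F\in\mathcal F$, put
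$$X(\alpha,z,F):=\{w\in[n]:\phi_\alpha(w)-z\in\{0\}\cup F\}.$$
The size of this set lies between $(s+1)r\geq k$ and $(s+1)(r+1)\leq8k$, so it is a union of at most eight $k$-sets. In total we obtain at most $8Q^2|\mathcal F|=O(\lambda^6ne^\lambda)=O(\lambda^6n/p)$ sets of size $k$.

It remains to show that for each pair $(u,W)$, some $X(\alpha,z,F)$ contains $u$ and avoids $W$. Let $w\in W$. If $w$ and $u$ have different first coordinates, then $\phi_\alpha(w)-\phi_\alpha(u)$ takes each value at most once as $\alpha$ varies. If they have the same first coordinate, then this difference never lies in $\{0,\dots,S\}$, by the spacing of the rows. Discard the at most $k$ values of $\alpha$ for which one of these differences is zero. By averaging over the remaining values, there is an $\alpha$ for which no difference is zero and at most $j$ of them lie in $[S]$. Choose $F\in\mathcal F$ avoiding these differences. Then $X(\alpha,\phi_\alpha(u),F)$ is as required.
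\end{proof}

We have not determined the exact value of $\beta(K(n,k))$ for $n<Ck^4$, and Theorem~\ref{sharp} shows that a different formula is needed when $3k-1\leq n\leq C'k^4$. Our results do not cover the range $2k<n<3k-1$, where the diameter exceeds two.

\end{document}
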